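\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of the higher order boundary Harnack inequality]{A short proof of the higher order parabolic boundary Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Parabolic equations, boundary Harnack, Schauder estimates, harmonic coordinates.}
\subjclass[2020]{35K10, 35B65.}

\begin{abstract}
We consider two solutions of a linear parabolic equation that vanish on the boundary of a moving domain, one of them non-degenerately. By results of Kukuljan, their quotient is $C^{1-\varepsilon}_p$ if the domain is $C^1_p$, and $C^\beta_p$ if the domain is $C^\beta_p$ with $\beta>1$, $\beta\notin\N$.

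We give short proofs of both results under the original hypotheses. For $\beta>1$ we take the denominator as the normal coordinate, which reduces the theorem to the Schauder estimate in a half-space. In $C^1_p$ domains we subtract from the numerator the multiple of the denominator that matches it at an interior point.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the quotient of two solutions of
\begin{equation}\label{eq:main}
\left\lbrace\begin{array}{rcll}
\partial_tu+Lu&=&f&\text{in }\Omega\cap Q_1\\
u&=&0&\text{on }\partial\Omega\cap Q_1.
\end{array}\right.
\end{equation}
Here $Q_1=B_1\times(-1,1)$, the open set $\Omega\subset\R^{n+1}$ may move in time, and
\begin{equation}\label{eq:L}
Lu=-\sum_{i,j=1}^na_{ij}(x,t)\partial_{ij}u+\sum_{i=1}^nb_i(x,t)\partial_iu.
\end{equation}
We always assume that the symmetric matrix $A=(a_{ij})$ and the vector $b=(b_i)$ satisfy
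\begin{equation}\label{eq:ell}
0<\lambda I\le A\le\Lambda I,\qquad |b|\le\Lambda.
\end{equation}

In a $C^{k,\alpha}$ domain, Schauder theory makes each solution $C^{k,\alpha}$ up to the boundary. Dividing by a function that vanishes there normally costs one derivative. De Silva and Savin \cite{DS15} discovered, for elliptic equations, that nothing is lost when the denominator is a positive solution. Banerjee and Garofalo \cite{BG16} proved a parabolic version. Kukuljan \cite{Ku22} then weakened the hypotheses on the domain and also treated parabolic $C^1$ domains.

Our purpose is to give short proofs of the two main theorems of \cite{Ku22}. They concern the following domains; the spaces $C^\beta_p$ are recalled in Section~\ref{sec:prelim}.

\begin{definition}\label{def:domain}
For $\beta\ge1$, the set $\Omega$ is \emph{$C^\beta_p$ in $Q_1$} if
$$\Omega\cap Q_1=\{(x',x_n,t)\in Q_1:\ x_n>F(x',t)\}$$
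for some $F\in C^\beta_p(Q_1')$ which vanishes at the origin together with $\nabla F$.
\end{definition}

We write $d(x,t)=\inf\{|x-z|+|t-s|^{1/2}:(z,s)\in\partial\Omega\cap Q_1\}$. The first theorem deals with $C^1_p$ domains and bounded right-hand sides.

\begin{theorem}[\cite{Ku22}]\label{thm:C1}
Suppose that $\Omega$ is $C^1_p$ in $Q_1$, $A\in C(\overline\Omega)$ and $b\in L^\infty(\Omega)$. For $i=1,2$, let $u_i$ solve \eqref{eq:main} with right-hand side $f_i\in L^\infty(\Omega\cap Q_1)$, where
$$|u_2|\ge c_2d,\quad c_2>0,\qquad \|f_2\|_{L^\infty(\Omega\cap Q_1)}+\|u_2\|_{L^\infty(\Omega\cap Q_1)}\le C_2.$$
Then, for every $\varepsilon\in(0,1)$,
$$\left\|\frac{u_1}{u_2}\right\|_{C^{1-\varepsilon}_p(\overline\Omega\cap Q_{1/2})}\le C\left(\|f_1\|_{L^\infty(\Omega\cap Q_1)}+\|u_1\|_{L^\infty(\Omega\cap Q_1)}\right).$$
The constant $C$ is determined by $n,\varepsilon,c_2,C_2,\Omega,\lambda,\Lambda$ and the modulus of continuity of $A$.
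\end{theorem}

The second is the higher order inequality.

\begin{theorem}[\cite{Ku22}]\label{thm:beta}
Let $\beta>1$ be a non-integer. Suppose that $\Omega$ is $C^\beta_p$ in $Q_1$ and $A,b\in C^{\beta-1}_p(\overline\Omega)$. For $i=1,2$, let $u_i$ solve \eqref{eq:main} with right-hand side $f_i\in C^{\beta-1}_p(\Omega\cap Q_1)$, where
$$|u_2|\ge c_2d,\quad c_2>0,\qquad \|f_2\|_{C^{\beta-1}_p(\Omega\cap Q_1)}+\|u_2\|_{L^\infty(\Omega\cap Q_1)}\le C_2.$$
Then
$$\left\|\frac{u_1}{u_2}\right\|_{C^{\beta}_p(\overline\Omega\cap Q_{1/2})}\le C\left(\|f_1\|_{C^{\beta-1}_p(\Omega\cap Q_1)}+\|u_1\|_{L^\infty(\Omega\cap Q_1)}\right).$$
The constant $C$ is determined by $n,\beta,c_2,C_2,\Omega,\lambda,\Lambda$ and the $C^{\beta-1}_p$ norms of $A$ and $b$.
\end{theorem}

These estimates are motivated by the parabolic obstacle problem. There they are applied to derivatives of the solution, in order to pass from a $C^1_p$ free boundary to a smooth one; see \cite{Ku22}.

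The earlier proofs of results like Theorem~\ref{thm:beta} follow one of two routes. In \cite{DS15,BG16,Ku22}, $u_1$ is approximated to order $\beta+1$ by a polynomial multiple of $u_2$, through iteration or blow-up. In the works of Terracini, Tortone and Vita \cite{TTV24} and Zhang \cite{Zh23}, one develops a Schauder theory for the degenerate equation, with weight $u_2^2$, that the quotient satisfies. For parabolic equations this was done by Audrito, Fioravanti and Vita \cite{AFV24} and by Dong and Jeon \cite{DJ25}. As for Theorem~\ref{thm:C1}, Torres-Latorre \cite{TL24} proved a related result in flat Lipschitz domains, with exponent $1-\varepsilon$ for the heat equation. Her proof combines a blow-up with the construction of a special solution of controlled growth.

The proofs below need no polynomial approximation, degenerate equation or special solution. They rely on the maximum principle, the interior $W^{2,1}_q$ estimate, and the Schauder estimate in a cylinder and a half-cylinder. Every estimate near the curved boundary is proved here.

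\subsection{Strategy of the proofs}
For Theorem~\ref{thm:beta} we flatten the boundary with the coordinates
$$y'=x',\qquad y_n=u_2(x,t).$$
After a change of the space variables, the second order coefficients of $\partial_t+L$ are $A\nabla y_k\cdot\nabla y_l$ and the first order coefficients are $(\partial_t+L)y_k$. For a general $C^\beta_p$ change of variables, the former are $C^{\beta-1}_p$ and the latter lose a further derivative. For our choice the latter are $b_1,\dots,b_{n-1},f_2$, which are $C^{\beta-1}_p$ as well. By the Schauder estimate, $u_1$ is then $C^{\beta+1}_p$ as a function of $(y,t)$. Hence $u_1/u_2=u_1/y_n$ is $C^\beta_p$.

This change of variables is the partial hodograph map, familiar from the work of Kinderlehrer and Nirenberg \cite{KN77}. The gain of a derivative is the one that harmonic coordinates provide in geometry; see DeTurck and Kazdan \cite{DK81}. We are not aware of an earlier use of these ideas to prove the higher order boundary Harnack inequality.

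In a $C^1_p$ domain $u_2$ need not be Lipschitz, so we argue differently. Let $w=u_1/u_2$ and fix an \emph{interior} point $X$. The function $v=u_1-w(X)u_2$ vanishes on the boundary and at $X$. We show that any such function is of size at most $r^{2-\varepsilon}$ at all scales $r\ge d(X)$. This gives $|\nabla w(X)|=|\nabla v(X)|/|u_2(X)|\le Cd(X)^{-\varepsilon}$ and a matching bound in time, and it only remains to integrate. The bound on $v$ comes from a blow-up argument of the kind used in \cite{AR20,Ku22,TL24}. The interior zero rules out a linear blow-up limit, so the same function $v$ serves at every scale, and there are no projections to construct and compare.

\subsection{Notation}
Points are written $X=(x,t)$ and $Y=(y,s)$, with $x=(x',x_n)$ and $X'=(x',t)$. A vector $e\in\R^n$ is identified with $(e,0)$. We put $|X|=\max\{|x|,|t|^{1/2}\}$, and the word Lipschitz always refers to the distance $|X-Y|$. We set $Q_r(X)=\{Y:|Y-X|<r\}$ and $Q_r^+(X)=Q_r(X)\cap\{y_n>0\}$, and we write $Q_r'(X')$ for the cylinders of $\R^{n-1}\times\R$. The centre is omitted when it is the origin. The symbols $\nabla$ and $\nabla^2$ involve space derivatives only. Finally,
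$$P=\partial_t+L,\qquad E_g(X,Y)=g(Y)-g(X)-\nabla g(X)\cdot(y-x).$$

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions and the classical results we quote. In Section~\ref{sec:decay} we prove the decay estimate for solutions with an interior zero. Theorem~\ref{thm:C1} is proved in Section~\ref{sec:C1} and Theorem~\ref{thm:beta} in Section~\ref{sec:beta}. The case $\beta>2$ does not depend on Sections~\ref{sec:decay} and~\ref{sec:C1}. The appendix checks the product and chain rules in parabolic H\"older spaces.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic H\"older spaces}
Let $D$ be a bounded open set and let $\sigma>0$, $\sigma\notin\N$. The norm $\|g\|_\sigma=\|g\|_{C^\sigma_p(D)}$ is defined recursively by
$$\|g\|_\sigma=\sup|g|+
\begin{cases}
\displaystyle\sup\frac{|g(X)-g(Y)|}{|X-Y|^\sigma}&\text{if }\sigma<1,\\[3mm]
\displaystyle\|\nabla g\|_{\sigma-1}+\sup\frac{|g(x,t)-g(x,s)|}{|t-s|^{\sigma/2}}&\text{if }1<\sigma<2,\\[3mm]
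\|\nabla g\|_{\sigma-1}+\|\partial_tg\|_{\sigma-2}&\text{if }\sigma>2,
\end{cases}$$
with suprema over points of $D$. It is equivalent to the norm used in \cite{Ku22}. We identify uniformly continuous functions with their extensions to $\overline D$.

The condition $F\in C^1_p(Q_1')$ means that $F$ and $\nabla F$ are bounded and that, for some modulus of continuity $\omega$,
$$|\nabla F(X')-\nabla F(Y')|\le\omega(|X'-Y'|),\qquad |F(x',t)-F(x',s)|\le|t-s|^{\frac12}\omega(|t-s|^{\frac12}).$$
It implies
\begin{equation}\label{eq:flat}
|E_F(X',Y')|\le2|X'-Y'|\,\omega(|X'-Y'|).
\end{equation}
If $F\in C^\beta_p(Q_1')$ with $1<\beta<2$, all of this holds with $\omega(\rho)=C\rho^{\beta-1}$.

\subsection{The height function}
Instead of $d$ we use the height above the boundary,
$$h(X)=x_n-F(X').$$
Fix a common Lipschitz constant $N\ge1$ for $F$ and $h$, and let $\kappa=1/(8N)$. Since $h=0$ on $\partial\Omega\cap Q_1$, we have $h\le Nd$. So in both theorems
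\begin{equation}\label{eq:nondeg}
|u_2|\ge c_2h/N\quad\text{in }\Omega\cap Q_1.
\end{equation}
Since $h\le N$ in $Q_1$, every $X\in\Omega\cap Q_{3/4}$ satisfies $2\kappa h(X)\le\frac14$ and
\begin{equation}\label{eq:ball}
Q_{2\kappa h(X)}(X)\subset\Omega\cap Q_1\cap\{h\ge h(X)/2\}.
\end{equation}

\subsection{Solutions and classical estimates}
We apply $P$ only to continuous functions that belong to $W^{2,1}_{q,\loc}$ for every $q<\infty$. Equations hold almost everywhere, and boundary values are attained continuously. As $A$ is continuous and $b,f$ are bounded, this includes viscosity solutions, understood in the $L^q$ sense if $b$ or $f$ is discontinuous; see \cite{CKS00}.

We use the following three facts, together with their translated, rotated and rescaled forms. See \cite[Chapters IV, V and VII]{Li96} and \cite[Chapters II and IV]{LSU68}.

\begin{itemize}
\item[(M)] \emph{Maximum principle.} If $D$ is bounded and open, $u\in C(\overline D)$ and $Pu\le0$ in $D$, then $\sup_Du\le\sup_{\partial D}u$.

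\item[(I)] \emph{Interior estimate.} If $A$ is uniformly continuous in $Q_1$, $1<q<\infty$ and $1<\gamma<2$, then
$$\|u\|_{W^{2,1}_q(Q_{1/2})}+\|u\|_{C^\gamma_p(Q_{1/2})}\le C\left(\|u\|_{L^\infty(Q_1)}+\|Pu\|_{L^\infty(Q_1)}\right).$$
Here $C$ depends on $n,q,\gamma,\lambda,\Lambda$ and the modulus of continuity of $A$.

\item[(S)] \emph{Schauder regularity.} Let $\sigma>0$, $\sigma\notin\N$, and let $(D,D')$ be $(Q_1,Q_{1/2})$ or $(Q_1^+,Q_{1/2}^+)$. Let $u$ be bounded in $D$ and let $A,b,Pu\in C^\sigma_p(D)$. In the second case assume also that $u=0$ on $Q_1\cap\{x_n=0\}$. Then $u\in C^{\sigma+2}_p(D')$ and
$$\|u\|_{C^{\sigma+2}_p(D')}\le C\left(\|u\|_{L^\infty(D)}+\|Pu\|_{C^\sigma_p(D)}\right).$$
Here $C$ depends on $n,\sigma,\lambda,\Lambda$ and the $C^\sigma_p$ norms of $A$ and $b$.
\end{itemize}

\section{Basic boundary estimates}\label{sec:decay}

We begin with a standard barrier. Its only role is to give compactness up to the boundary.

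\begin{lemma}\label{lem:barrier}
Let $D\subset Q_1^+$ be open and let $\eta\ge0$. Let $v\in C(\overline D)$ satisfy $|v|\le1$ and $|Pv|\le1$ in $D$, and $|v|\le\eta$ on $\partial D\cap Q_1$. Then $|v|\le\eta+Cx_n$ in $D\cap Q_{1/2}$, where $C=C(n,\lambda,\Lambda)$.
\end{lemma}

\begin{proof}
Fix $Y\in D\cap Q_{1/2}$, put $\mu=(\Lambda+1)/\lambda$, and let
$$\psi(x,t)=K(1-e^{-\mu x_n})+16\left(|x'-y'|^2+(t-s)^2\right).$$
In $D$ we have $P(1-e^{-\mu x_n})=\mu e^{-\mu x_n}(\mu a_{nn}+b_n)\ge\mu e^{-\mu}$. At each point of $\partial D\cap\partial Q_1$, one of $x_n$, $|x'-y'|$, $|t-s|$ is at least $\frac14$. So for large $K=K(n,\lambda,\Lambda)$ we have $P\psi\ge1$ in $D$ and $\psi\ge1$ on $\partial D\cap\partial Q_1$. As $\psi\ge0$ in $\overline D$, (M) gives $|v|\le\eta+\psi$. Finally, $\psi(Y)\le K\mu y_n$.
\end{proof}

The next result says that a single interior zero forces superlinear decay, down to the scale of that zero.

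\begin{proposition}\label{prop:decay}
Let $\Omega$ be $C^1_p$ in $Q_1$, let $A\in C(\overline\Omega)$ and let $1<\gamma<2$. Let $Z\in\partial\Omega\cap Q_{7/8}$ and $0<\delta<\frac18$. Suppose that $|v|\le1$ and $|Pv|\le1$ in $\Omega\cap Q_1$, that $|v(Y)|\le|Y-Z|^\gamma$ on $\partial\Omega\cap Q_1$, and that
$$v(Z+\delta e_n)=0.$$
Then
$$|v(Y)|\le C\left(\delta+|Y-Z|\right)^\gamma\quad\text{for all }Y\in\Omega\cap Q_1.$$
The constant $C$ depends only on $n,\gamma,\lambda,\Lambda,N,\omega$ and the modulus of continuity of $A$.
\end{proposition}

\begin{proof}
Otherwise there are $\Omega_k,L_k,Z_k,\delta_k,v_k$ satisfying the hypotheses, with the same constants and moduli, such that the finite numbers
$$M_k=\sup_{Y\in\Omega_k\cap Q_1}\frac{|v_k(Y)|}{(\delta_k+|Y-Z_k|)^\gamma}$$
tend to infinity. Choose $Y_k$ at which the quotient is at least $M_k/2$, and put $r_k=\delta_k+|Y_k-Z_k|$ and $\tau_k=\delta_k/r_k\in(0,1]$. Since $M_kr_k^\gamma\le2$, we have $r_k\to0$. Define
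$$V_k(x,t)=\frac{v_k\big(Z_k+(r_kx,r_k^2t)\big)}{M_kr_k^\gamma}$$
on the corresponding rescaling $D_k$ of $\Omega_k\cap Q_1$. Then
\begin{equation}\label{eq:three}
|V_k(X)|\le(\tau_k+|X|)^\gamma,\qquad V_k(\tau_ke_n)=0,\qquad\sup_{D_k\cap\overline{Q_1}}|V_k|\ge\tfrac12.
\end{equation}
The rescaled operator $P_k$ has drift bounded by $r_k\Lambda$, and $|P_kV_k|\le r_k^{2-\gamma}/M_k\to0$. On the rescaling of $\partial\Omega_k\cap Q_1$ we have $|V_k(X)|\le|X|^\gamma/M_k$.

Pass to a subsequence along which $\tau_k\to\tau$, $A_k(Z_k)\to A_0$, and $\nabla F_k(Z_k')$ converges. By \eqref{eq:flat}, the rescaled graphs converge locally uniformly to a hyperplane that does not depend on time. Thus there is a unit vector $\nu$, with $\nu_n>0$, such that for every $R$ and all large $k$
$$Q_R\cap\{x\cdot\nu>\eta_k\}\subset Q_R\cap D_k\subset\{x\cdot\nu>-\eta_k\},\qquad\text{where }\eta_k=\eta_k(R)\to0.$$
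Lemma~\ref{lem:barrier}, applied in the cylinder $Q_{R/2}(-\eta_k\nu)$, gives
\begin{equation}\label{eq:equi}
|V_k|\le C_R|x\cdot\nu|+o(1)\quad\text{uniformly in }D_k\cap Q_{R/8},\text{ as }k\to\infty.
\end{equation}
Let $H=\{x\cdot\nu>0\}$. By (I), a subsequence of $V_k$ converges, locally uniformly in $H$ and weakly in $W^{2,1}_{q,\loc}(H)$, to a solution $V$ of $\partial_tV=\operatorname{tr}(A_0\nabla^2V)$. Extend $V_k$ by zero outside $D_k$, and $V$ by zero outside $H$. By \eqref{eq:equi}, $V$ is continuous and the convergence is locally uniform in $\R^{n+1}$. So \eqref{eq:three} passes to the limit:
$$|V(X)|\le(\tau+|X|)^\gamma,\qquad V(\tau e_n)=0,\qquad V\not\equiv0.$$

By (S), $|\nabla^2V|+|\partial_tV|\le CR^{\gamma-2}$ in $H\cap Q_R$ for every $R\ge1$. Letting $R\to\infty$, we find $V=a\,x\cdot\nu$ in $H$ for some $a\in\R$. If $\tau>0$, then $V(\tau e_n)=0$ forces $a=0$. If $\tau=0$, then $|V(X)|\le|X|^\gamma$ forces $a=0$, because $\gamma>1$. Both cases contradict $V\not\equiv0$.
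\end{proof}

\section{The boundary Harnack estimate in $C^1_p$ domains}\label{sec:C1}

We now compare a solution with a given function $g$ by matching their values at one point. In this section $g$ will be $u_2$; in the next one it will be affine.

\begin{proposition}\label{prop:match}
Let $\Omega$, $A$ and $\gamma$ be as in Proposition~\ref{prop:decay}, and let $X\in\Omega\cap Q_{3/4}$. Let $u$ solve \eqref{eq:main} with $|u|\le1$ and $|f|\le1$. Suppose that $|g|\le M$ and $|Pg|\le M$ in $\Omega\cap Q_1$, and that
\begin{alignat*}{2}
|g(Y)|&\le M|Y'-X'|^\gamma&\quad&\text{for }Y\in\partial\Omega\cap Q_1,\\
|g(Y)|&\ge h(Y)/M&&\text{for }Y\in\Omega\cap Q_1\text{ with }Y'=X'.
\end{alignat*}
Put $c=u(X)/g(X)$ and $v=u-cg$. Then, for all $Y\in\Omega\cap Q_1$,
\begin{equation}\label{eq:match}
|c|\le C,\qquad|\nabla v(X)|\le Ch(X)^{\gamma-1},\qquad|E_v(X,Y)|\le C|Y-X|^\gamma.
\end{equation}
The constant $C$ depends only on $M$ and on the quantities listed in Proposition~\ref{prop:decay}.
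\end{proposition}

\begin{proof}
Let $\delta=h(X)$, and let $r_0\in(0,\frac18)$ be a constant to be chosen. Suppose first that $\delta\le r_0$. Then Proposition~\ref{prop:decay} applies to $v/(1+M|c|)$ with $Z=X-\delta e_n$, and gives
$$|v(Y)|\le C_1(1+M|c|)\left(\delta+|Y-Z|\right)^\gamma.$$
At $Y=Z+r_0e_n$ this yields
$$|c|\,r_0/M\le|u(Y)|+|v(Y)|\le1+C_1(1+M|c|)(2r_0)^\gamma.$$
Since $\gamma>1$, we can fix $r_0$ so that $C_1M(2r_0)^\gamma\le r_0/(2M)$. We obtain
\begin{equation}\label{eq:growth}
|c|\le C,\qquad|v(Y)|\le C\left(\delta+|Y-X|\right)^\gamma\quad\text{in }\Omega\cap Q_1.
\end{equation}
If $\delta>r_0$, then $|c|\le M/r_0$ and $|v|\le C$, so \eqref{eq:growth} holds in this case too.

In the cylinder \eqref{eq:ball} we now have $|v|\le C\delta^\gamma$ and $|Pv|\le C$. The rescaled estimate (I) gives the bound on $\nabla v(X)$, and the bound on $E_v(X,Y)$ for $|Y-X|<\kappa\delta$. For $|Y-X|\ge\kappa\delta$, both terms of $E_v(X,Y)=v(Y)-\nabla v(X)\cdot(y-x)$ are at most $C|Y-X|^\gamma$ in absolute value.
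\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
By linearity we may assume that $\|u_1\|_{L^\infty}+\|f_1\|_{L^\infty}=1$. Let $w=u_1/u_2$ and $X\in\Omega\cap Q_{3/4}$. By \eqref{eq:nondeg}, Proposition~\ref{prop:match} applies with $u=u_1$, $g=u_2$ and $\gamma=2-\varepsilon$. Here $c=w(X)$, so $|w(X)|\le C$. If $|Y-X|\le\kappa h(X)$, then $|v(Y)|\le Ch(X)^{1-\varepsilon}|Y-X|$ by \eqref{eq:match}, while $|u_2(Y)|\ge h(X)/C$ by \eqref{eq:nondeg} and \eqref{eq:ball}. Therefore
\begin{equation}\label{eq:local}
|w(Y)-w(X)|=\frac{|v(Y)|}{|u_2(Y)|}\le Ch(X)^{-\varepsilon}|Y-X|\quad\text{if }|Y-X|\le\kappa h(X).
\end{equation}
In particular, $|\partial_nw|\le Ch^{-\varepsilon}$ in $\Omega\cap Q_{3/4}$.

We conclude with the classical argument of Hardy and Littlewood. Let $X,Y\in\Omega\cap Q_{1/2}$ and $\rho=|X-Y|$. As $|w|\le C$, we may assume that $\rho<\kappa/4$. The points
$$X^*=X+\kappa^{-1}\rho\,e_n,\qquad Y^*=Y+\kappa^{-1}\rho\,e_n$$
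lie in $\Omega\cap Q_{3/4}$, and $|X^*-Y^*|=\rho\le\kappa h(X^*)$. We apply \eqref{eq:local} to them, and integrate $\partial_nw$ from $X$ to $X^*$ and from $Y$ to $Y^*$. This gives
\[
|w(X)-w(Y)|\le C\rho^{1-\varepsilon}+C\int_0^{\rho/\kappa}\xi^{-\varepsilon}\,d\xi\le C\rho^{1-\varepsilon}.\qedhere
\]
\end{proof}

\section{Boundary Schauder and boundary Harnack estimates in $C^\beta_p$ domains}\label{sec:beta}

In this section $\beta$, $\Omega$ and $L$ are as in Theorem~\ref{thm:beta}. By \emph{the data} we mean $n,\beta,\lambda,\Lambda$, the $C^\beta_p$ norm of $F$, and the $C^{\beta-1}_p$ norms of $A$ and $b$. For $Z\in\partial\Omega\cap Q_{5/8}$ and $0<r\le1/(100N)$, we work in the sets
$$D_r=\{X:\ |X'-Z'|<r,\ 0<h(X)<r\}.$$
They satisfy $\Omega\cap Q_{r/N}(Z)\subset D_r\subset\Omega\cap Q_{3Nr}(Z)\subset Q_{2/3}$. No constant below depends on $Z$.

The main step is to flatten the boundary with an arbitrary defining function $\phi$, keeping track of the regularity of $P\phi$.

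\begin{proposition}\label{prop:flatten}
Let $0<\sigma\le\beta-1$, $\sigma\notin\N$, and let $M\ge1$. Suppose that $u$ and $\phi$ vanish on $\partial\Omega\cap\partial D_r$, that $\partial_n\phi\ge1/M$ in $D_r$, and that
$$\|\phi\|_{C^\beta_p(D_r)}+\|P\phi\|_{C^\sigma_p(D_r)}\le M,\qquad\|u\|_{L^\infty(D_r)}+\|Pu\|_{C^\sigma_p(D_r)}\le M.$$
Then there are $r'\in(0,r)$ and $C$, depending only on $r,M,\sigma$ and the data, such that
$$\|u\|_{C^{\min\{\sigma+2,\beta\}}_p(D_{r'})}+\|u/\phi\|_{C^{\sigma+1}_p(D_{r'})}\le C.$$
\end{proposition}

\begin{proof}
Let $\Phi(x,t)=(y,t)$, where $y=(x',\phi(x,t))$. By Lemma~\ref{lem:change}, $\Phi$ is bi-Lipschitz and preserves the H\"older spaces of every non-integer order up to $\beta$. It sends $\partial\Omega\cap\partial D_r$ into $\{y_n=0\}$, and $\Phi(D_r)$ contains the half-cylinder $Q^+_{2\rho}(\Phi(Z))$ with $\rho=r/(2M)$.

Define $U$ by $u=U\circ\Phi$. It vanishes continuously on $\{y_n=0\}$. By the interior case of (S), $u$ and $\phi$ have two continuous space derivatives and one continuous time derivative in $D_r$. By the inverse function theorem, the same is true of $U$ in $\Phi(D_r)$. The chain rule gives
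\begin{equation}\label{eq:chain}
Pu=\partial_tU-\sum_{k,l=1}^n(A\nabla y_k\cdot\nabla y_l)\,\partial_{kl}U+\sum_{k=1}^{n-1}b_k\,\partial_kU+(P\phi)\,\partial_nU,
\end{equation}
where the derivatives of $U$ are evaluated at $\Phi(x,t)$.

We read \eqref{eq:chain} as a linear equation for $U$. It is uniformly parabolic, because the matrix $\nabla y$ and its inverse are bounded. By Lemma~\ref{lem:calculus}, its coefficients and $Pu$ are bounded in $C^\sigma_p(D_r)$. By Lemma~\ref{lem:change}, they are also bounded in $C^\sigma_p$ as functions of $(y,t)$. So (S) gives
$$\|U\|_{C^{\sigma+2}_p(Q^+_\rho(\Phi(Z)))}\le C.$$
Since $U=0$ on $\{y_n=0\}$, we have
$$\frac{U(y,t)}{y_n}=\int_0^1\partial_nU(y',\theta y_n,t)\,d\theta,\qquad\text{and hence}\qquad\Big\|\frac U{y_n}\Big\|_{C^{\sigma+1}_p(Q^+_\rho(\Phi(Z)))}\le C.$$
Choose $r'$ so that $\Phi(D_{r'})\subset Q^+_\rho(\Phi(Z))$. As $u=U\circ\Phi$ and $u/\phi=(U/y_n)\circ\Phi$, the claim follows from Lemmas~\ref{lem:calculus} and~\ref{lem:change} in $D_{r'}$.
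\end{proof}

In order to take $\phi=u_2$, we need to know that $u_2$ is $C^\beta_p$ up to the boundary. This is classical (see \cite[Chapter IV]{Li96}), but it also follows quickly from what we have proved.

\begin{corollary}\label{cor:schauder}
Let $u$ solve \eqref{eq:main} with $\|u\|_{L^\infty(\Omega\cap Q_1)}+\|f\|_{C^{\beta-1}_p(\Omega\cap Q_1)}\le1$. Then $\|u\|_{C^\beta_p(D_r)}\le C$, where $r>0$ and $C$ depend only on the data.
\end{corollary}

\begin{proof}
If $\beta>2$, then $Ph\in C^{\beta-2}_p$, and we apply Proposition~\ref{prop:flatten} with $\phi=h$ and $\sigma=\beta-2$.

Let $1<\beta<2$ and $X\in\Omega\cap Q_{3/4}$. The affine function
$$g(Y)=y_n-F(X')-\nabla F(X')\cdot(y'-x')=h(Y)+E_F(X',Y')$$
satisfies the hypotheses of Proposition~\ref{prop:match} with $\gamma=\beta$, by \eqref{eq:flat}. Since $E_g=0$, the bounds \eqref{eq:match} give
$$|\nabla u(X)|\le C,\qquad|E_u(X,Y)|\le C|X-Y|^\beta\quad\text{for }X\in\Omega\cap Q_{3/4},\ Y\in\Omega\cap Q_1.$$
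Taking $y=x$ gives the required regularity in time. For the gradient it suffices to consider $X,Y\in\Omega\cap Q_{2/3}$ with $\rho=|X-Y|<\kappa/12$. By \eqref{eq:ball}, the cylinder $Q_\rho(X+\kappa^{-1}\rho\,e_n)$ lies in $\Omega\cap Q_1$. There the function $E_u(X,\cdot)-E_u(Y,\cdot)$ is bounded by $C\rho^\beta$. It is affine with gradient $\nabla u(Y)-\nabla u(X)$, so $|\nabla u(X)-\nabla u(Y)|\le C\rho^{\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:beta}]
By linearity we may assume that $\|u_1\|_{L^\infty}+\|f_1\|_{C^{\beta-1}_p}=1$. Let $w=u_1/u_2$ and $Z\in\partial\Omega\cap Q_{5/8}$. By Corollary~\ref{cor:schauder}, $\|u_2\|_{C^\beta_p(D_r)}\le C$. In particular $\nabla u_2$ is H\"older continuous in $\overline{D_r}$, and \eqref{eq:nondeg} gives $|\partial_nu_2(Z)|\ge c_2/N$. After changing the sign of $u_2$ if necessary, and replacing $r$ with a smaller constant, we have $\partial_nu_2\ge c_2/(2N)$ in $D_r$.

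Since $Pu_2=f_2\in C^{\beta-1}_p$, Proposition~\ref{prop:flatten} applies with $u=u_1$, $\phi=u_2$ and $\sigma=\beta-1$. It provides constants $\rho\in(0,\frac18)$ and $C$, independent of $Z$, such that
\begin{equation}\label{eq:near}
\|w\|_{C^\beta_p(\Omega\cap Q_\rho(Z))}\le C.
\end{equation}

It remains to cover $\Omega\cap Q_{1/2}$. Let $X$ be a point of this set. If $h(X)<\rho/2$, then $Q_{\rho/2}(X)\subset Q_\rho(Z)$ for $Z=X-h(X)e_n$, and we use \eqref{eq:near}. Otherwise, \eqref{eq:nondeg} and \eqref{eq:ball} show that $Q_{\kappa\rho}(X)\subset\Omega\cap Q_1$ and that $|u_2|\ge1/C$ there, and we use the interior case of (S) together with Lemma~\ref{lem:calculus}. In both cases
$$\|w\|_{C^\beta_p(\Omega\cap Q_{\kappa\rho/2}(X))}\le C.$$
This bounds the derivatives that enter the norm of $w$ in $\Omega\cap Q_{1/2}$, and their difference quotients at points less than $\kappa\rho/2$ apart. The remaining difference quotients are controlled by the bounds on the derivatives.
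\end{proof}

\appendix

\section{Technical lemmas}

We verify the elementary properties of $C^\sigma_p$ used above. They need a short argument because a segment in the time direction can leave a moving domain. By a \emph{slab} we mean a set
$$D=\{X:\ X'\in Q_r'(Z'),\ F_0(X')<x_n<F_1(X')\},$$
where $F_0$ and $F_1$ are $K$-Lipschitz and $F_1-F_0\ge\delta>0$. The sets $D_r$ of Section~\ref{sec:beta} are slabs. Constants here may depend on $n$, the exponents, $K$, $\delta$ and the diameter of $D$. The exponents $\sigma,\sigma',\beta$ are positive non-integers.

\begin{lemma}\label{lem:calculus}
Let $D$ be a slab, a cylinder or a half-cylinder.
\begin{enumerate}
\item[(a)] If $\sigma>1$, then $|E_g(X,Y)|\le C\|g\|_\sigma|X-Y|^{\min\{\sigma,2\}}$ for all $X,Y\in D$. In particular, $g$ is Lipschitz with constant $C\|g\|_\sigma$.
\item[(b)] We have $\|g\|_{\sigma'}\le C\|g\|_\sigma$ for $\sigma'<\sigma$, and $\|g_1g_2\|_\sigma\le C\|g_1\|_\sigma\|g_2\|_\sigma$. If $\inf|g|>0$, then $\|1/g\|_\sigma$ is bounded in terms of $\|g\|_\sigma$ and $\inf|g|$.
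\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the integer part of $\sigma$.

(a) Let $\|g\|_\sigma=1$, $\rho=|X-Y|$ and $m=\min\{\sigma,2\}$. Suppose that $D$ is a slab. As $g$ and $\nabla g$ are bounded, we may assume that $4K\rho\le\delta$. Choose $\xi\in[F_0(X')+2K\rho,\,F_1(X')-2K\rho]$ with $|\xi-x_n|\le2K\rho$. Then the polygonal path
$$X\to(x',\xi,t)\to(y',\xi,t)\to(y',\xi,s)\to Y$$
stays in $D\cap Q_{C\rho}(X)$. In a cylinder or half-cylinder, use $X\to(y,t)\to Y$ instead. The function $E_g(X,\cdot)$ vanishes at $X$. Its gradient $\nabla g-\nabla g(X)$ is bounded by $C\rho^{m-1}$ on the path, by definition if $\sigma<2$ and by induction if $\sigma>2$. Its increment along the time segment is at most $\rho^m$. Adding the increments gives the claim.

(b) All three statements are clear for $\sigma<1$, so let $\sigma>1$. If $\sigma'<1$, the first inequality follows from the Lipschitz bound. If $\sigma'>1$, the norms of the derivatives in $\|g\|_{\sigma'}$ are handled by induction. The time seminorm, present only when $\sigma'<2$, is handled by (a) with $x=y$. For the other two statements, apply the first inequality and the induction hypothesis to $\partial(g_1g_2)=g_1\partial g_2+g_2\partial g_1$ and $\partial(1/g)=-g^{-2}\partial g$. When $\sigma<2$, the time seminorms of $g_1g_2$ and $1/g$ are estimated directly, as for $\sigma<1$.
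\end{proof}

\begin{lemma}\label{lem:change}
Let $D$ be a slab and let $\beta>1$. Suppose that $\|\phi\|_{C^\beta_p(D)}\le M$ and $\partial_n\phi\ge1/M$. Then $\Phi(x,t)=(x',\phi(x,t),t)$ is a bi-Lipschitz map of $D$ onto a slab. For every $\sigma\le\beta$ and every function $G$ on $\Phi(D)$,
$$C^{-1}\|G\|_{C^\sigma_p(\Phi(D))}\le\|G\circ\Phi\|_{C^\sigma_p(D)}\le C\|G\|_{C^\sigma_p(\Phi(D))}.$$
The constants depend also on $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calculus}, $\phi$ is Lipschitz in $\overline D$. It is increasing in $x_n$, so $\Phi$ maps $D$ bijectively onto the region between the graphs of $\phi(x',F_j(X'),t)$, $j=0,1$. These graphs are Lipschitz and at least $\delta/M$ apart. Given $X,Y\in D$, choose $\tilde Y\in\overline D$ with $\tilde Y'=Y'$ and $|\tilde y_n-x_n|\le K|X'-Y'|$. Then
$$|y_n-\tilde y_n|/M\le|\phi(Y)-\phi(\tilde Y)|\le|\phi(Y)-\phi(X)|+C|X'-Y'|,$$
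so $\Phi^{-1}$ is Lipschitz. This also settles the case $\sigma<1$.

For $\sigma>1$ we argue by induction on the integer part of $\sigma$. Let $g=G\circ\Phi$, and let $J$ be the Jacobian matrix of $x\mapsto(x',\phi)$. By Lemma~\ref{lem:calculus}, $J$ and $J^{-1}$ are bounded in $C^{\beta-1}_p(D)$. We have
$$\nabla g=J^T\,(\nabla G)\circ\Phi,$$
so $\|\nabla g\|_{\sigma-1}$ and $\|\nabla G\|_{\sigma-1}$ are comparable. If $\sigma>2$, then $\partial_t\phi\in C^{\beta-2}_p(D)$, and both inequalities follow from the induction hypothesis and the identity
$$\partial_tg-(\partial_tG)\circ\Phi=\partial_t\phi\,(\partial_nG)\circ\Phi.$$
If $\sigma<2$, Lemma~\ref{lem:calculus}(a) allows us to replace the time seminorm of $g$ with $\sup|E_g(X,Y)|/|X-Y|^\sigma$, and likewise for $G$. Both inequalities then follow from the identity
$$E_g(X,Y)-E_G(\Phi(X),\Phi(Y))=\partial_nG(\Phi(X))\,E_\phi(X,Y)$$
and the bound $|E_\phi(X,Y)|\le C|X-Y|^\sigma$.
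\end{proof}

\end{document}
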